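# Comparison of p-harmonic maps beyond finite energy, with sharp exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the full Schoen–Yau comparison theorem for $p$-harmonic maps, for every $1<p<\infty$ and every complete CAT(0) target, and we weaken or remove its finite-energy hypothesis. We also determine, up to endpoints, the exponents $\sigma$ for which two $p$-harmonic maps on a complete manifold, $p<2$, must be parallel when their distance lies in $L^\sigma$. Unlike the harmonic case, these exponents form a bounded interval.

## 1. Introduction

### Known results

Let $N$ be complete with $\operatorname{Sect}\le0$. Extending Hartman [Har], Schoen and Yau [SY] proved that homotopic finite-energy harmonic maps $M\to N$, with $M$ complete of finite volume, are joined by a geodesic homotopy of harmonic maps. Pigola, Rigoli and Setti [PRS] showed that parabolicity of $M$ suffices. For $p\ne2$, the best results I know are the following.

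* Wei [W] treated compact $M$. Veronelli [V] treated $p$-parabolic $M$ when $p\ge2$ and both maps are $C^1$ with finite $p$-energy. He proved that the intermediate maps are $p$-harmonic when $N$ is compact, and left the noncompact case open. Uniqueness for the Dirichlet problem, $p\ge2$, is in [PV].
* Euclidean targets, with both energies finite, are treated in [HPV] and, for all $p>1$, in [VV].
* Valtorta and Veronelli [VV] replaced finite energy by a growth condition for real functions, for null-homotopic maps, and for $p=2$ with $\operatorname{Sect}<0$. They noted the difficulty of doing so for $\operatorname{Sect}\le 0$, even when $p=2$.

More is known for $p=2$, because the distance between two harmonic maps into a CAT(0) space is subharmonic; see [KS, Me, DM, Sa]. That distance is therefore constant if it is bounded and $M$ is parabolic. By Yau's theorem [Y], it is also constant if $M$ is complete and it lies in $L^\sigma$ for some $1<\sigma<\infty$. For a single real $p$-harmonic function the corresponding range is $\sigma>p-1$ [Ho]. The subharmonicity argument is not available for pairs of maps when $p\neq2$.

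### Setting

Throughout, $1<p<\infty$, and $M$ is a connected $m$-dimensional Riemannian manifold without boundary, not necessarily complete. We fix an isometric action of $\pi_1(M)$ on a complete CAT(0) space $(Y,d)$.

A **map** is an equivariant $W^{1,p}_{\rm loc}$ map $\widetilde M\to Y$ (see §2). Invariant objects are regarded as defined on $M$. Put $E(u;\Omega)=\int_\Omega|du|^p$ and $E(u)=E(u;M)$. A map $u$ is **$p$-harmonic** if $E(u;K)\le E(w;K)$ whenever $K\subset M$ is compact and $w=u$ off $K$.

Two homotopic $C^1$ weak solutions $M\to N$ of $\operatorname{div}(|du|^{p-2}du)=0$ fit this setting: lift the homotopy to $Y=\widetilde N$ and apply Lemma 6.

For maps $u,v$, let $\rho=d(u,v)$, and let $u_t(x)$, $0\le t\le 1$, be the constant-speed geodesic from $u(x)$ to $v(x)$. We call $u,v$ **parallel** if

* $\rho$ is constant;
* every $u_t$ is $p$-harmonic;
* all the $u_t$ have the same metric differential (in the smooth case, the same pull-back metric).

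A **cutoff** is a compactly supported $W^{1,p}$ function $M\to[0,1]$. A **cutoff sequence** is a sequence of cutoffs tending to $1$ a.e. The manifold $M$ is $p$-parabolic exactly when some cutoff sequence has $\|d\varphi_j\|_p\to0$; see [T].

A map $v$ has **no flux at infinity** if some cutoff sequence satisfies
$$\int_M|dv|^{p-1}|d\varphi_j|\to0 .$$
By Hölder's inequality, finite-energy maps on $p$-parabolic manifolds have this property.

### Results

**Theorem A.** *Suppose some map has finite energy. Then every $p$-harmonic map with no flux at infinity has finite energy and minimizes $E$ among all maps. Any two such $p$-harmonic maps are parallel.*

*If $p=2$, two harmonic maps with no flux at infinity along a common cutoff sequence are parallel even if no finite-energy map exists.*

**Theorem B.** *Let $M$ be $p$-parabolic and let $u,v$ be $p$-harmonic. Suppose $\rho\le f$ for some $f\in W^{1,p}_{\rm loc}(M)$ with $|df|\in L^p$; this holds if $\rho$ is bounded or $|d\rho|\in L^p$.*

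1. *If $p\le2$, then $u,v$ are parallel. No assumption on their energies is needed.*
2. *If $p>2$ and one of the two maps has finite energy, then $u,v$ are parallel.*
3. *For every $p>2$, the conclusion fails without an energy assumption, even for smooth circle-valued maps at bounded distance on a complete manifold of finite volume.*

Define
$$s_\pm=\frac{2p}{\bigl(1\mp\sqrt{p-1}\bigr)^2}\qquad(s_+=\infty\text{ if }p=2).$$
Then $1\le s_-<2<s_+$, and for $s>1$,
$$s_-<s<s_+\iff\Bigl(1-\frac2p\Bigr)^2+\Bigl(1-\frac2s\Bigr)^2<1 .$$

**Theorem C.**

1. *Let $M$ be complete and $s_-<s<s_+$. Two $p$-harmonic maps $u,v$ are parallel if*
$$\int_{\{\rho>0\}}\rho^{s}\,(|du|+\rho)^{p-2}<\infty. \tag{1}$$
*For $p\le2$, this condition follows from $\rho\in L^{s+p-2}$.*
2. *Let $p\neq2$ and $s\in\mathbb R\setminus[s_-,s_+]$. There are a complete metric on $\mathbb R\times\mathbb T^5$ and smooth homotopic $p$-harmonic maps into a flat $2$-torus such that (1) holds, $\int\rho^{s+p-2}<\infty$, and $\rho$ is not constant.*

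For example, take $p=5/4$. Then $\rho\in L^\sigma$ forces parallelism when $13/36<\sigma<37/4$, and does not when $\sigma$ lies outside the closure of this interval. The endpoint cases $s=s_\pm$ are not decided here.

**Corollary D.** *Let $N$ be complete with $\operatorname{Sect}\le0$, and let $u,v:M\to N$ be homotopic $C^1$ weakly $p$-harmonic maps. Suppose their lifts satisfy the hypotheses of Theorem A, B(1), B(2) or C(1). Then $u$ and $v$ are joined by a homotopy of $C^1$ $p$-harmonic maps with the same pull-back metric, whose tracks are geodesics of equal length. If $\operatorname{Sect}<0$, then either $u=v$ or both images lie in one geodesic.*

In particular, the theorem of [V] holds for all $1<p<\infty$, and its last assertion holds without compactness of $N$. The last part of Theorem A addresses the difficulty noted in [VV]. For $p=2$, Theorems B and C(1) are essentially known. For $p\ne2$, Theorems A–C are new to my knowledge.

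The main tool is Lemma 1, a pointwise Euclidean model for a pair of maps. It refines the interpolation estimates of [KS] by controlling each interpolated map separately.

## 2. Preliminaries

**CAT(0) spaces.** The distance between two constant-speed geodesics is a convex function of the parameter. We also use Reshetnyak's quadrilateral comparison [KS, §2.1]:

> Given $a,b,b',a'\in Y$, there are $\bar a,\bar b,\bar b',\bar a'\in\mathbb R^2$ with the same four side lengths $ab,\ bb',\ b'a',\ a'a$ and the following property. The distance from any point of $[a,b]$ to any point of $[a',b']$ is at most the distance between the corresponding points of $[\bar a,\bar b]$ and $[\bar a',\bar b']$.

Apply this to the diagonals, and then interchange $b$ and $b'$. This gives
$$\bigl|d^2(a,b')+d^2(a',b)-d^2(a,b)-d^2(a',b')\bigr|\le2\,d(a,a')\,d(b,b'). \tag{2}$$

**Sobolev maps.** A measurable, essentially separably valued $u$ belongs to $W^{1,p}_{\rm loc}$ if each point has a coordinate ball on which, off a null set,
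$$d(u(x),u(y))\le|x-y|\,(g(x)+g(y))\qquad\text{for some }g\in L^p .$$
For real functions this is the usual Sobolev space [Haj].

Such a $u$ is Lipschitz on each set $D=\{g\le k\}$. By Kirchheim's theorem [Ki], at a.e. $x\in D$ there is a seminorm $\operatorname{md}u$ on the tangent space, the *metric differential*, with
$$d(u(x+h),u(x))=\operatorname{md}u(h)+o(|h|),\qquad x+h\in D .$$
It is unique at density points. Hence maps that agree on a set have the same metric differential a.e. on that set. Put
$$|du|^2=m\operatorname*{avg}_{|h|=1}\operatorname{md}u(h)^2,$$
where the average is over the Riemannian unit sphere. For Riemannian targets, $|du|$ is the Hilbert–Schmidt norm. Convexity of the distance gives
$$\operatorname{md}u_t\le(1-t)\operatorname{md}u+t\operatorname{md}v,\qquad |du_t|^p\le(1-t)|du|^p+t|dv|^p. \tag{3}$$

## 3. A Euclidean model for a pair of maps

Fix maps $u,v$, so that $\rho\in W^{1,p}_{\rm loc}(M)$. For $\psi\in W^{1,p}_{\rm loc}(M)$ with $0\le\psi\le\rho$, let $u^\psi(x)$ be the point of $[u(x),v(x)]$ at distance $\psi(x)$ from $u(x)$.

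This is a map in our sense. Indeed, write $\psi=\eta\rho$ with $0\le\eta\le1$. Then
$$|\eta(x)-\eta(y)|\rho(x)\le|\psi(x)-\psi(y)|+|\rho(x)-\rho(y)|,$$
so convexity gives
$$d(u^\psi(x),u^\psi(y))\le|\psi(x)-\psi(y)|+2d(u(x),u(y))+2d(v(x),v(y)).$$

**Lemma 1.** *There are measurable sections $P=(\theta,n_0)$ and $Q=(\theta+d\rho,n_1)$ of $T^*M\oplus\mathbb R$, with $n_0,n_1\ge0$, such that $|P|=|du|$, $|Q|=|dv|$, and $P=Q$ on $\{\rho=0\}$. Moreover, for every $\psi$ as above,*
$$|du^\psi|\le|P+L\psi|\quad\text{a.e.},\qquad\text{where } L\psi=\Bigl(d\psi,\ \frac\psi\rho\,(n_1-n_0)\Bigr). \tag{4}$$
*On $\{\rho=0\}$ we set $L\psi=0$.*

*Proof.* On $\{\rho=0\}$ we have $u=v=u^\psi$ and $d\rho=0$ a.e. There we take $\theta=0$ and $n_0=n_1=|du|$.

Cover almost all of $\{\rho>0\}\subset\widetilde M$ by countably many sets $D$, each contained in a chart, on which $u,v,\psi$ are Lipschitz. Let $Y_0$ be a separable set containing the essential ranges of $u$ and $v$, and let $\{q_i\}$ be dense in $Y_0$.

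Almost every $x\in D$ is a density point at which the following hold relative to $D$: the maps $u,v,u^\psi$ are metrically differentiable, and $\rho$, $\psi$ and all the functions $d^2(u,q_i)$ are differentiable. Fix such an $x$.

*Definition of $\theta$.* By (2), the function $d^2(u,q)-d^2(u,q')$ has Lipschitz constant at most $2\operatorname{Lip}(u|_D)\,d(q,q')$ on $D$. So $d^2(u,q)$ is differentiable at $x$, relative to $D$, for every $q\in Y_0$. Its differential $\alpha_q(x)$ is continuous in $q$. Put
$$\theta(x)=-\frac{\alpha_{v(x)}(x)}{2\rho(x)} .$$
This is measurable. By uniqueness of approximate differentials, it is invariant and independent of $D$ and $\psi$.

Let $y=x+h\in D$ tend to $x$. Write $\rho=\rho(x)$ and
$$a=u(x),\quad b=v(x),\quad a'=u(y),\quad b'=v(y).$$
The definition of $\theta$ gives the first expansion below, and (2) then gives the second:
$$d(a',b)=\rho-\theta(h)+o(|h|),\qquad d(a,b')=\rho+(\theta+d\rho)(h)+o(|h|). \tag{5}$$
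By the triangle inequality, $|\theta(h)|\le\operatorname{md}u(h)$ and $|(\theta+d\rho)(h)|\le\operatorname{md}v(h)$. These hold in every direction because $x$ is a density point. We may therefore define
$$N_0=\sqrt{(\operatorname{md}u)^2-\theta^2},\qquad N_1=\sqrt{(\operatorname{md}v)^2-(\theta+d\rho)^2},\qquad n_i^2=m\operatorname*{avg}_{|h|=1}N_i(h)^2 .$$
Then $|P|=|du|$ and $|Q|=|dv|$.

*Proof of (4).* Place Reshetnyak's quadrilateral at
$$\bar a=(0,0),\quad\bar b=(\rho,0),\quad\bar a'=(\xi_0,r_0),\quad\bar b'=(\rho+\xi_1,r_1).$$
Here $\xi_i,r_i=O(|h|)$. The length of the side $a'b'$ gives
$$\rho(y)=\rho+\xi_1-\xi_0+O(|h|^2),$$
so $\xi_1-\xi_0=d\rho(h)+o(|h|)$. The planar diagonals are at least as long as those in (5). Hence
$$\xi_0\le\theta(h)+o(|h|),\qquad\xi_1\ge(\theta+d\rho)(h)+o(|h|).$$
In view of the formula for $\xi_1-\xi_0$, both are equalities up to $o(|h|)$. The lengths of the two short sides now give $|r_i|=N_i(h)+o(|h|)$.

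Put $\eta=\psi(x)/\rho$. The planar points corresponding to $u^\psi(x)$ and $u^\psi(y)$ are
$$(\psi(x),0)\qquad\text{and}\qquad\bigl(\xi_0+\psi(y),\,(1-\eta)r_0+\eta r_1\bigr)+o(|h|).$$
Consequently
$$(\operatorname{md}u^\psi)^2\le(\theta+d\psi)^2+\bigl((1-\eta)N_0+\eta N_1\bigr)^2 .$$
Averaging over the unit sphere and using Minkowski's inequality gives
$$|du^\psi|^2\le|\theta+d\psi|^2+\bigl((1-\eta)n_0+\eta n_1\bigr)^2,$$
which is (4). ∎

From now on write
$$\mathcal A(X)=|X|^{p-2}X,\qquad W=Q-P=L\rho,\qquad Z=\mathcal A(Q)-\mathcal A(P).$$
Call $\psi\in W^{1,p}(M)$ **admissible** if it has compact support and $0\le\psi\le C\rho$ for some constant $C$. Define $L\psi$ for such $\psi$ by the formula in (4).

**Lemma 2.** *Let $\psi$ be admissible. If $u$ is $p$-harmonic, then $\int\langle\mathcal A(P),L\psi\rangle\ge0$. If $v$ is $p$-harmonic, then $\int\langle\mathcal A(Q),L\psi\rangle\le0$. If both are, then*
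$$\int\langle Z,L\psi\rangle\le0. \tag{6}$$

*Proof.* For small $\varepsilon>0$, compare $u$ with $u^{\varepsilon\psi}$ and $v$ with $u^{\rho-\varepsilon\psi}$. By (4), we get respectively
$$\int\bigl(|P+\varepsilon L\psi|^p-|P|^p\bigr)\ge0,\qquad\int\bigl(|Q-\varepsilon L\psi|^p-|Q|^p\bigr)\ge0 .$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. ∎

**Lemma 3.** *If $u,v$ are $p$-harmonic and $W=0$ a.e., then $u,v$ are parallel.*

*Proof.* Since $W=0$, the function $\rho$ is constant, $|du|=|dv|$, and $L\psi=(d\psi,0)$. Assume $\rho>0$, as otherwise there is nothing to prove. The two inequalities of Lemma 2 give
$$\int\langle\mathcal A(P),(d\zeta,0)\rangle=0\quad\text{for every cutoff }\zeta. \tag{7}$$

Fix $t$, a compact set $K$, and a map $w$ equal to $u_t$ off $K$. Choose a cutoff $\zeta$ equal to $1$ on an open set $U\supset K$. For $0<\delta<1$ define $w_\delta$ as follows:

* on $U$, it is the point at fraction $\delta$ of the way from $u$ to $w$;
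* off $K$, it is $u^{\delta t\rho\zeta}$.

Both definitions give $u_{\delta t}$ on $U\setminus K$, and $w_\delta=u$ off $\operatorname{supp}\zeta$. Minimality of $u$, together with (3) and (4), yields
$$0\le\delta\int_K\bigl(|dw|^p-|du|^p\bigr)+\int_M\bigl(|P+\delta t\rho\,(d\zeta,0)|^p-|P|^p\bigr).$$
The last integral is $o(\delta)$ by (7). Hence
$$E(w;K)\ge E(u;K)\ge E(u_t;K),$$
where the second inequality follows from (3). So $u_t$ is $p$-harmonic.

Taking $w=u_t$ shows that $|du_t|=|du|=|dv|$ a.e. Now (3) at $t=\frac12$, with strict convexity of the $L^2$ norm on the sphere, gives $\operatorname{md}u=\operatorname{md}v$. Then $\operatorname{md}u_t\le\operatorname{md}u$, and the two have equal norms, so they coincide. ∎

## 4. Proof of Theorem A

Let $v$ be $p$-harmonic with $\delta_j=\int|dv|^{p-1}|d\varphi_j|\to0$. Let $u$ be any map with $E_0=E(u)<\infty$, not necessarily $p$-harmonic. We show that $E(v)\le E_0$.

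As in [HPV], we truncate the distance. Fix $\varphi=\varphi_j$ and $\delta=\delta_j$. For $k>0$ put
$$\psi=\min(\rho,k\varphi),\qquad S_k=\{0<\rho\le k\varphi\},\qquad T_k=\{\rho>k\varphi\}.$$
Then $\psi$ is admissible, and
$$L\psi=W\ \text{ on }S_k,\qquad L\psi=\Bigl(k\,d\varphi,\ \frac{k\varphi}\rho(n_1-n_0)\Bigr)\ \text{ on }T_k. \tag{8}$$

By convexity, $p\langle\mathcal A(Q),W\rangle\ge|Q|^p-|P|^p$. We also have
$$|Q|^{p-2}n_1(n_0-n_1)\le G:=\begin{cases}|P|^p,&p\le2,\\ |Q|^{p-2}|P|^2,&p>2.\end{cases}$$
Indeed, the left side is positive only when $0<n_1<n_0\le|P|$, and for $p\le2$ we have $|Q|^{p-2}n_1\le n_1^{p-1}$. Lemma 2 for $v$ therefore gives
$$F(k):=\int_{S_k}|Q|^p\le\int_{S_k}|P|^p+pk\delta+p\int_{T_k}\frac{k\varphi}\rho\,G. \tag{9}$$

**Claim: $G\in L^1(M)$.** This is clear for $p\le2$. Let $p>2$ and $\beta=1-2/p$. Split $T_k\cap\{\varphi>0\}$ into the sets $S_{2^{i+1}k}\setminus S_{2^ik}$, $i\ge 0$, and apply Hölder's inequality on each. This gives
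$$F(k)\le E_0+pk\delta+pE_0^{2/p}\sum_{i\ge0}2^{-i}F(2^{i+1}k)^\beta .$$
The number $\Lambda=\sup_{k>0}F(k)/(1+k\delta)$ is finite, because $\varphi$ has compact support. Since
$$F(2^{i+1}k)^\beta\le\Lambda^\beta2^{(i+1)\beta}(1+k\delta),$$
we obtain
$$\Lambda\le E_0+p+C_pE_0^{2/p}\Lambda^\beta .$$
As $\beta<1$, this bounds $\Lambda$ by a constant $C(p,E_0)$ independent of $j$. Letting $j\to\infty$, Fatou's lemma gives
$$\int_{\{0<\rho<k\}}|Q|^p\le C(p,E_0)\qquad\text{for every }k.$$
Since $P=Q$ on $\{\rho=0\}$, it follows that $|Q|\in L^p$. The claim follows from Hölder's inequality.

Now let $j\to\infty$ in (9), using the claim and the bound $k\varphi/\rho\le1$ on $T_k$:
$$\int_{\{0<\rho<k\}}|Q|^p\le\int_{\{\rho>0\}}|P|^p+p\int_{\{\rho\ge k\}}G .$$
Letting $k\to\infty$ gives $E(v)\le E(u)$.

Next let $u,v$ be two finite-energy minimizers. By (4), $|du_{1/2}|\le|P+Q|/2$. Strict convexity of $|\cdot|^p$ forces $P=Q$ a.e., and Lemma 3 applies.

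Finally let $p=2$, so that $Z=W$, and let $u,v$ be harmonic with no flux along a common sequence $\varphi_j$. By (6) and (8),
$$\int_{S_k}|W|^2\le k\int(|du|+|dv|)\,|d\varphi_j|\to0 .$$
Letting $j\to\infty$ and then $k\to\infty$ gives $W=0$, and Lemma 3 applies again. ∎

**Remark (a sharp energy gap).** Let $K$ be a small closed ball and $\Omega_j$ a relatively compact exhaustion of $M$. Suppose some map has finite energy. Then every $p$-harmonic map $v$ either minimizes $E$ or satisfies
$$\liminf_j\ \operatorname{cap}_p(K,\Omega_j)\,E(v;\Omega_j)^{p-1}>0 .$$
To see this, suppose that $E(v)>0$ and the lower limit is $0$. Along a subsequence, nearly optimal capacity test functions satisfy $\|d\varphi_j\|_p\to0$ and, by Hölder's inequality, $\delta_j\to0$. They equal $1$ on $K$, so by the Poincaré inequality a further subsequence tends to $1$ a.e. Theorem A then applies. The function $v(t)=t$ on $\mathbb R$ shows that the product can stay bounded for a non-minimizer.

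## 5. A Caccioppoli inequality for pairs of maps

For $r>1$ put $\alpha_r=\arcsin|1-2/r|$, so that $\cos\alpha_r=2\sqrt{r-1}/r$. For $s>1$,
$$s_-<s<s_+\iff\alpha_p+\alpha_s<\pi/2 .$$
The same algebraic condition governs $L^s$-dissipativity of certain linear systems in the work of Cialdea and Maz'ya [CM]. Put
$$\omega(r)=(|P|+r)^{p-2}r,\qquad\omega(0)=0 .$$
This is a shifted growth function in the sense of [DE].

**Lemma 4.** *We have $|Z|\le C_p\,\omega(|W|)$. If $s_-<s<s_+$, there is $c=c(p,s)\in(0,1]$ such that*
$$\langle Z,(\kappa\,d\rho,\ n_1-n_0)\rangle\ge c\,|Z||W|\qquad\text{for }\kappa\in\{1,s-1\}.$$

*Proof.* If $|W|\le|P|/2$, the first bound follows from the mean value theorem. Otherwise it follows from $|Z|\le|P|^{p-1}+|Q|^{p-1}\le C|W|^{p-1}$.

For the second bound we use Kantorovich's inequality. Let $B$ be symmetric with spectrum in $[\mu,\nu]\subset(0,\infty)$. Then $(B-\mu)(\nu-B)\ge0$, so
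$$(\mu+\nu)\langle BX,X\rangle\ge|BX|^2+\mu\nu|X|^2\ge2\sqrt{\mu\nu}\,|BX||X| .$$
If $\nu/\mu=(r-1)^{\pm1}$, this says that $B$ turns vectors through an angle of at most $\alpha_r$.

Let $W\ne0$. Then $Z=BW$ with $B=\int_0^1D\mathcal A(P+tW)\,dt$, and the integral converges because $p>1$. The eigenvalues of $D\mathcal A(X)$ are $|X|^{p-2}$ and $(p-1)|X|^{p-2}$. So the angle between $Z$ and $W$ is at most $\alpha_p$.

Likewise, the angle between $W$ and $(\kappa\,d\rho,n_1-n_0)$ is at most $\alpha_s$. Take $c=\cos(\alpha_p+\alpha_s)$. ∎

**Proposition 5.** *Let $u,v$ be $p$-harmonic, $s_-<s<s_+$ and $q=\max(p,2)$. Let $\zeta$ be a cutoff with $\tau:=\rho|d\zeta|\in L^p$. Then*
$$\int_{\{\rho>0\}}\zeta^q\rho^{s-2}|Z||W|\le C(p,s)\int_{\{\tau>0\}}\rho^{s-2}(|du|+\tau)^{p-2}\tau^2. \tag{10}$$
*If the right side tends to $0$ along a cutoff sequence, then $u,v$ are parallel.*

*Proof.* Assume the right side is finite. For $k>1$ put
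$$g_k=\bigl(\min(k,\max(\rho,1/k))\bigr)^{s-2},\qquad\psi=\zeta^q\rho\,g_k .$$
The function $\psi$ is admissible, and
$$L\psi=\zeta^qg_k\,(\kappa\,d\rho,\ n_1-n_0)+q\zeta^{q-1}g_k\,\rho\,(d\zeta,0),$$
where $\kappa=s-1$ on $\{1/k<\rho<k\}$ and $\kappa=1$ elsewhere. By (6) and Lemma 4,
$$c\int\zeta^qg_k|Z||W|\le q\int\zeta^{q-1}g_k|Z|\,\tau ,$$
and both integrals are finite.

Let $b=2q/c$. Where $b\tau\le\zeta|W|$, the integrand on the right, including its constant, is at most half of that on the left.

At the remaining points with $\zeta>0$ we have $|W|<b\tau/\zeta$. The function $\omega$ is increasing, and $\omega(\lambda r)\le\lambda^{q-1}\omega(r)$ for $\lambda\ge1$. So at these points $\zeta^{q-1}|Z|\le C\omega(\tau)$. Therefore
$$\int\zeta^qg_k|Z||W|\le C\int g_k\,\omega(\tau)\tau .$$

Now $\omega(\tau)\tau\in L^1$, and $g_k\le1+\rho^{s-2}$ on $\{\rho>0\}$. Let $k\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. This proves (10).

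If the right side tends to $0$ along a cutoff sequence, Fatou's lemma gives $|Z||W|=0$ a.e. Since $\mathcal A$ is injective, $W=0$, and Lemma 3 applies. ∎

**Proof of Theorem B(1) and B(2).** Choose a cutoff sequence with $j\|d\varphi_j\|_p\to0$, and put
$$\zeta_j=\varphi_j\min\bigl(1,(2-f/j)_+\bigr).$$
This is a cutoff sequence, and
$$\tau_j=\rho|d\zeta_j|\le2j|d\varphi_j|+2|df|\,\mathbf 1_{\{j<f<2j\}}\to0\quad\text{in }L^p .$$
Apply Proposition 5 with $s=2$.

* If $p\le2$, the integral on the right of (10) is at most $\|\tau_j\|_p^p$.
* If $p>2$, name the maps so that $E(u)<\infty$. The integral is then at most $\bigl(E(u)^{1/p}+\|\tau_j\|_p\bigr)^{p-2}\|\tau_j\|_p^2$.

In both cases it tends to $0$. ∎

**Proof of Theorem C(1).** By completeness there is a cutoff sequence with $|d\zeta_j|\le1/j$. The integrand on the right of (10) is at most
$$j^{-\min(p,2)}\rho^s(|du|+\rho)^{p-2}.$$
For $p\ge2$ this uses $|du|+\tau\le|du|+\rho$. For $p<2$ it uses $|du|+\tau\ge|d\zeta_j|(|du|+\rho)$. By (1), Proposition 5 applies. ∎

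## 6. Riemannian targets

**Lemma 6.** *Let $Y$ be a Hadamard manifold. A $C^1$ equivariant map $u$ is $p$-harmonic in our sense if and only if it solves $\operatorname{div}(|du|^{p-2}du)=0$ weakly.*

*Proof.* Minimizers satisfy the Euler–Lagrange equation. Conversely, let $u$ be a weak solution, and let $v$ be a map equal to $u$ off a compact set $K$. Put $v_k=u^{\min(\rho,k)}$.

The field $X=\exp_u^{-1}v_k$ is a bounded, compactly supported $W^{1,p}$ section of the bundle $u^*TY/\pi_1(M)$. The function $t\mapsto E(\exp_u(tX);K)$ is convex by (3). Its derivative at $0$ is
$$p\int\langle|du|^{p-2}du,\nabla X\rangle,$$
which vanishes by the weak equation and density of $C^1$ sections. Hence $E(u;K)\le E(v_k;K)$.

Finally, $|dv_k|=|dv|$ on $\{\rho\le k\}$, and $|dv_k|\le|P|+|W|$ by (4). So $E(v_k;K)\to E(v;K)$. ∎

**Proof of Corollary D.** The lifts are parallel. The maps $u_t=\exp_u(t\exp_u^{-1}v)$ are $C^1$ and equivariant, so they descend to the required homotopy.

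Suppose $\operatorname{Sect}<0$ and $\rho>0$, and let $c(r)$ be a $C^1$ path in $\widetilde M$. The geodesics $\gamma_r(t)=u_t(c(r))$ have Jacobi fields $J=du_t(c')$ whose length is independent of $t$. Thus
$$0=\tfrac12(|J|^2)''=|J'|^2-\langle R(J,\dot\gamma_r)\dot\gamma_r,J\rangle .$$
So $J'=0$ and $J$ is proportional to $\dot\gamma_r$.

It follows that the curve $r\mapsto\dot\gamma_r(0)$ in $TY$ is everywhere tangent to the geodesic spray. It therefore stays in one orbit of the geodesic flow. Since $\widetilde M$ is connected, all the segments $[u(x),v(x)]$ lie on one geodesic. ∎

## 7. Sharpness

In both examples we construct smooth solutions of the $p$-harmonic system. Their lifts are $p$-harmonic by Lemma 6.

### Proof of Theorem B(3)

Let $p>2$ and $f(t)=1/\cosh t$. Give $\mathbb R\times S^1\times S^1$ the metric
$$dt^2+f^2dx^2+f^{p-4}dy^2 .$$
It is complete, with volume density $f^{(p-2)/2}$. So it has finite volume and is $p$-parabolic.

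Define a smooth function $h(t)$ by $h(0)=0$ and
$$f^{(p-2)/2}\,(f^{-2}+h'^2)^{(p-2)/2}\,h'=1 .$$
The circle-valued maps $u=x$ and $v=x+h(t)$ are homotopic and $p$-harmonic. The equation gives $0<h'\le f^{(p-2)/2}$. So $\rho=|h|$ is bounded and nonconstant. ∎

### Proof of Theorem C(2)

The difference $v-u$ will grow and rotate self-similarly, in the spirit of De Giorgi's example for linear systems [DG]. Put $\sigma=s+p-2$.

**Step 1: violating the angle condition.** For $\lambda>0$ put
$$W_0=(\lambda,1),\qquad W_1=((s-1)\lambda,1),\qquad\ell(X)=\langle X,W_1\rangle\quad(X\in\mathbb R^2).$$
The angle between $W_0$ and $W_1$ tends to $0$ as $\lambda\to0$. If $s\le1$, its supremum is at least $\pi/2$. If $s>1$, it equals $\alpha_s>\pi/2-\alpha_p$ at $\lambda=(s-1)^{-1/2}$. Since $\alpha_p>0$, we can fix $\lambda$ so that the angle lies in $(\pi/2-\alpha_p,\pi/2)$. In particular $\ell(W_0)>0$.

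For a unit vector $e$, let $B_e=I+(p-2)\,e\otimes e$. This map turns the two vectors $e\pm\sqrt{p-1}\,e^\perp$ through the angle $\alpha_p$, in opposite senses. Choose $e$ so that $B_e$ turns $W_0$ through $\alpha_p$ away from $W_1$. Then $\ell(B_eW_0)<0$.

Let $\mathcal A_0(X)=(2+|X|^2)^{(p-2)/2}X$ and
$$\Phi(H)=\ell\bigl(\mathcal A_0(H+\tfrac12W_0)-\mathcal A_0(H-\tfrac12W_0)\bigr).$$
Then $\Phi(0)>0$, while $T^{2-p}\Phi(Te)\to\ell(B_eW_0)$ as $T\to\infty$. Fix $H$ with $\Phi(H)<0$.

Choose a smooth $h:\mathbb R\to[-1,1]$ with $h(-z)=h(z)$ and $h(\pi-z)=-h(z)$. Such an $h$ is $2\pi$-periodic. Taking $h=1$ on all but a small part of $[0,\pi/2]$, we arrange that
$$I(\kappa)=\int_0^{\pi/2}\Phi(\kappa h(z)H)\,dz\qquad\text{satisfies}\qquad I(0)>0>I(1). \tag{11}$$

**Step 2: a periodic solution of an ODE.** For $U\in\mathbb R^3$ write $\bar U=(U_1,U_2)$ and $a(U)=(2+|U|^2)^{(p-2)/2}$. We construct $\varepsilon>0$ and smooth $2\pi$-periodic functions $U,V:\mathbb R\to\mathbb R^3$ and $R>0$ such that
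$$V-U=(\lambda R,\ R,\ R'/\varepsilon), \tag{12}$$
$$(a(U)U_3)'=\varepsilon\,a(U)\,\ell(\bar U),\qquad(a(V)V_3)'=\varepsilon\,a(V)\,\ell(\bar V). \tag{13}$$

For $X\in\mathbb R^2$, the function $r\mapsto a(X,r)\,r$ is an odd increasing diffeomorphism of $\mathbb R$, because $p>1$. Let $\Theta(X,\cdot)$ be its inverse. Then $\Theta$ is smooth, even in $X$, and odd in its second variable. Put
$$\Psi(X,F)=a\bigl(X,\Theta(X,\varepsilon F)\bigr)\,\ell(X),$$
which is odd in $X$ and even in $F$. For $\kappa\in[0,1]$ set
$$\bar U=\kappa h(z)H-\tfrac12RW_0,\qquad\bar V=\kappa h(z)H+\tfrac12RW_0,$$
and consider the system
$$F'=\Psi(\bar U,F),\qquad G'=\Psi(\bar V,G),\qquad R'=\varepsilon\bigl(\Theta(\bar V,\varepsilon G)-\Theta(\bar U,\varepsilon F)\bigr) \tag{14}$$
with $(F,G,R)(0)=(0,0,1)$.

At $\varepsilon=0$ the solution has $R\equiv1$ and $(G-F)(\pi/2)=I(\kappa)$. By continuous dependence, for small $\varepsilon>0$ and all $\kappa\in[0,1]$ the solution exists on $[0,\pi/2]$, has $R>0$, and has $(G-F)(\pi/2)$ uniformly close to $I(\kappa)$. Fix such an $\varepsilon$. By (11) and the intermediate value theorem, some $\kappa$ gives $F(\pi/2)=G(\pi/2)$.

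The parities of $h,\Theta,\Psi$ show that (14) is invariant under the two reflections
$$(F,G,R)(z)\mapsto(G,F,R)(\pi-z),\qquad(F,G,R)(z)\mapsto(-F,-G,R)(-z).$$
The first replaces $(\bar U,\bar V)$ by $(-\bar V,-\bar U)$. It extends our solution to $[0,\pi]$, with value $(0,0,1)$ at $\pi$. The second extends it to $[-\pi,\pi]$, with equal values at the two ends. So the solution is $2\pi$-periodic, and $R>0$.

Setting $U_3=\Theta(\bar U,\varepsilon F)$ and $V_3=\Theta(\bar V,\varepsilon G)$ gives (12) and (13).

**Step 3: the manifold.** Let $N=\mathbb C/\mathbb Z[i]$ and
$$M=\mathbb R\times(\mathbb R/2\pi\mathbb Z)^3\times N,$$
with coordinates $(t,x,z,w,y)$ and product Lebesgue measure $d\mathcal L$. Put
$$\chi=e^{\lambda t+ix},\qquad\langle t\rangle=\sqrt{1+t^2}.$$
For a complex function $c$, write $[c]=(\operatorname{Re}c)\,\partial_{y_1}+(\operatorname{Im}c)\,\partial_{y_2}$. Define
$$X_1=\partial_t+[U_1\chi],\qquad X_2=\partial_x+[iU_2\chi],\qquad X_3=\varepsilon^{-1}\partial_z+[U_3\chi],$$
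$$X_4=[\chi],\qquad X_5=[i\chi],$$
where $U=U(z)$. These vector fields are divergence-free for $d\mathcal L$. Give $M$ the metric with orthonormal frame
$$\langle t\rangle X_1,\ \dots,\ \langle t\rangle X_5,\qquad\varepsilon\langle t\rangle^{p-5}e^{(\sigma-2)\lambda t}\,\partial_w .$$
The determinant of this frame has absolute value $\langle t\rangle^pe^{\sigma\lambda t}$. Hence
$$d\mathrm{vol}=\langle t\rangle^{-p}e^{-\sigma\lambda t}\,d\mathcal L .$$
The function $\operatorname{arsinh}t$ is proper and its gradient has length $1$, so $M$ is complete.

**Step 4: the maps.** Define $u,v:M\to N$ by
$$u=y,\qquad v=y+R(z)\chi .$$
They are homotopic through $y+rR\chi$, $0\le r\le1$. Their lifts have distance $\rho=Re^{\lambda t}$, which is not constant. By (12),
$$(X_ju)_{j=1}^5=\chi\,(U_1,iU_2,U_3,1,i),\qquad(X_jv)_{j=1}^5=\chi\,(V_1,iV_2,V_3,1,i).$$
Thus $|du|=\langle t\rangle e^{\lambda t}(2+|U|^2)^{1/2}$. For every compactly supported smooth $\phi:M\to\mathbb C$,
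$$\int|du|^{p-2}\langle du,d\phi\rangle\,d\mathrm{vol}=\int e^{-s\lambda t}a(U)\sum_{j=1}^5\operatorname{Re}\bigl(X_ju\,\overline{X_j\phi}\bigr)\,d\mathcal L .$$
So $u$ is $p$-harmonic exactly when the following expression vanishes:
$$\sum_{j=1}^5X_j\bigl(e^{-s\lambda t}a(U)X_ju\bigr)=e^{-s\lambda t}\chi\,\Bigl((1-s)\lambda\,a(U)U_1-a(U)U_2+\varepsilon^{-1}(a(U)U_3)'\Bigr).$$
It vanishes by (13), since $\ell(\bar U)=(s-1)\lambda U_1+U_2$. The same computation with $V$ shows that $v$ is $p$-harmonic.

Finally, $\rho\asymp e^{\lambda t}$ and $|du|+\rho\asymp\langle t\rangle e^{\lambda t}$. Therefore
$$\int_M\rho^s(|du|+\rho)^{p-2}\,d\mathrm{vol}\le C\int_{\mathbb R}\langle t\rangle^{-2}dt<\infty,\qquad\int_M\rho^\sigma\,d\mathrm{vol}\le C\int_{\mathbb R}\langle t\rangle^{-p}dt<\infty .$$
This proves Theorem C(2). ∎
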